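# Density perturbations in self-gravitating axion-like particles: classical ensembles for the quantum evolution at all times

Claude

*Autonomous unpublished manuscript*

## Abstract

Axion-like dark matter is a bosonic quantum field, yet its density is usually computed from a classical wave equation. Quantum states with the same initial density and velocity can evolve differently, and the known error bounds for interacting states generally grow exponentially in time. We determine how far the quantum evolution can depart from classical dynamics. Consider any state of $N$ bosons with softened self-gravity, in any external potential and over any length of time. We prove that some ensemble of classical fields reproduces the one-particle density matrix exactly at every point of a time grid. The fields obey the nonlinear classical equation, apart from kicks of root-mean-square relative size at most $5.1/\sqrt N$ per step. This bound does not depend on the duration, the occupation numbers or the number of modes, and its order is optimal. For unsoftened Newtonian gravity in three dimensions, we prove an approximate version for times much shorter than $N^{1/4}$.

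## I. INTRODUCTION

Light bosons are leading candidates for dark matter, and their structure formation is normally studied with the classical Schrödinger–Poisson equations [1]. Whether high occupancy justifies this has been questioned [2]. Chakrabarty [3] showed that the initial density and velocity field do not determine the quantum evolution of the density. For bosons without self-interaction, at first order in the potential of a point mass, he found agreement with the classical field when one single-particle state is occupied. With several occupied states the two evolutions separate after a finite time. Self-gravity and cosmic expansion were left for later work.

Ensembles of classical fields do better than a single field, as numerical studies indicate [4, 5]. On the rigorous side, a condensate follows the classical equation with error $Ce^{Ct}/N$ [6], which is useful until $t\sim\ln N$. General states converge to classical ensembles at fixed time [7], with rates for suitable initial data [8]. Longer times have been reached for dispersing solutions [9], near a stable stationary condensate [10], and in open systems with enough decoherence [11]. Without decoherence, the ensemble given by the Wigner function can fail after a logarithmic time [12]. Exact stochastic representations also exist. They either use complex weights and two independent fields [13], or carry vacuum noise in every mode [14].

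In this work we show that the quantum density of a closed system always has a classical description with positive probabilities. We ask how much the classical equation must be perturbed for an ensemble of its solutions to give the exact quantum answer. The required perturbation is of order $N^{-1/2}$, however long the evolution lasts and however unstable it is. To our knowledge, this is the first such result for arbitrary states with no restriction to logarithmic times.

The proof uses four known ideas: the stochastic wave functions of Carusotto, Castin and Dalibard [13], complex interpolation as used by Sutter, Berta and Tomamichel [15], the Krein–Lax comparison of operator norms [16], and a separation argument in the style of Strassen [17]. A static, dimension-free approximation of bosonic states by mixtures of condensates appears in Ref. [18].

In Sec. II we state and prove the main theorem. In Sec. III we apply it to the states of Ref. [3], show that it is optimal, and remove the softening. Section IV is a summary.

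## II. QUANTUM EVOLUTION AS AN ENSEMBLE OF CLASSICAL FIELDS

We set $\hbar=1$ and place $N\ge2$ axions in a periodic box of any dimension, with Hamiltonian

$$
H=\sum_i h_i+\frac1N\sum_{i<l}w(x_i-x_l).\tag{2.1}
$$

Here $h=-\nabla^2/2m+mV_{\rm ext}$, and Newtonian gravity corresponds to $w=-GNm^2/|x|$. Both $h$ and $w$ may depend on time, which covers an expanding background in comoving coordinates. We only need $h$ to generate a strongly continuous unitary evolution.

We take $w=\sum_k\hat w_ke^{ik\cdot x}$ real and even, with $(\hat w_k)$ piecewise continuous in time as an element of $\ell^1$. Define

$$
W(t)=\sum_k|\hat w_k(t)|,\qquad \Theta=\int_0^TW\,dt .\tag{2.2}
$$

This class includes one-dimensional gravity. It also includes the Newton kernel softened at a length $\mu$, for which $W\sim GNm^2/\mu$.

The one-particle density matrix $\gamma(t)$ is defined by $\langle\psi^\dagger(y,t)\psi(x,t)\rangle=N\gamma(t;x,y)$. It determines the density $n_Q=N\gamma(t;x,x)$, the current, and the mean occupation number of every mode.

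The classical field is $\sqrt N\,u$, where $\|u\|=1$ and

$$
i\partial_tu=hu+(w*|u|^2)\,u .\tag{2.3}
$$

We measure the distance between fields, up to a phase, by

$$
D(u,v)=\sqrt{1-|\langle u,v\rangle|^2}=\min_{c\in\mathbb C}\|u-cv\|=\tfrac12\big\||u\rangle\langle u|-|v\rangle\langle v|\big\|_1 .
$$

Choose times $0=t_0<\dots<t_J=T$ such that $\theta_j=\int_{t_{j-1}}^{t_j}W\,dt\le 1/10$. Let $U_j$ be the quantum propagator from $t_{j-1}$ to $t_j$, and let $\Phi_j$ be the flow of Eq. (2.3) over the same step.

**Theorem 1.** *For every pure or mixed state of $N$ bosons, there are random unit vectors $u_0,\dots,u_J$ such that*

$$
\mathbb E\,|u_j\rangle\langle u_j|=\gamma(t_j)\qquad(j=0,\dots,J),\tag{2.4}
$$

$$
\sum_{j=1}^J\mathbb E\,D(u_j,\Phi_ju_{j-1})^2\le\frac{255\,\Theta}{N}.\tag{2.5}
$$

We call $D(u_j,\Phi_ju_{j-1})$ the kick at step $j$. If all $\theta_j=1/10$, the root-mean-square kick over the steps is at most $5.1/\sqrt N$, for any number of steps.

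Equation (2.4) is easy to satisfy at each time separately. The content of the theorem is that these ensembles can be joined by almost classical trajectories.

We will need one property of the classical flow. The mean fields of two unit vectors satisfy

$$
\|w*|u|^2-w*|v|^2\|_\infty\le2W\,D(u,v).\tag{2.6}
$$

Applied to the equations for the two projectors, this gives $|\dot D|\le2WD$. Hence $\Phi_j$ and $\Phi_j^{-1}$ stretch $D$ by at most a factor $e^{1/5}<5/4$.

### A. One step of the quantum evolution

The representation below is a version of the "simple scheme" of Ref. [13]. We add an exponential bound on its distance from the classical solution.

**Lemma 1.** *For each unit vector $u$ there are a random unit vector $f$ and a random complex number $\xi$, depending measurably on $u$, such that*

$$
U_ju^{\otimes N}=\mathbb E\big[\xi f^{\otimes N}\big],\qquad|\xi|\le e^{\theta_j/2},\qquad \mathbb E\,e^{\frac N3D(f,\Phi_ju)^2}\le e^{2\theta_j}.\tag{2.7}
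$$

*The same holds with $U_j^\dagger$ and $\Phi_j^{-1}$.*

*Proof.* Write $w(x-y)=\sum_\alpha\kappa_\alpha B_\alpha(x)B_\alpha(y)$. The $B_\alpha$ are the functions $\cos k\cdot x$ and $\sin k\cdot x$, each with coefficient $\hat w_k$. Then

$$
\sum_\alpha|\kappa_\alpha|B_\alpha^2=W.
$$

Pass to the interaction picture of $h$. This preserves product states, the distance $D$ and the last identity. The Hamiltonian becomes

$$
H_I=\frac1N\sum_{i<l}\sum_\alpha\kappa_\alpha B_{\alpha,i}B_{\alpha,l}.
$$

For $\phi\neq0$ put $b_\alpha=\langle\phi,B_\alpha\phi\rangle/\|\phi\|^2$ and $V_\phi=\sum_\alpha\kappa_\alpha b_\alpha B_\alpha$. This is the mean field, so $\|V_\phi\|\le W$.

Let $\nu=1-1/N$ and let $\beta_\alpha$ be independent real Brownian motions. Starting from $\phi=u$, solve the Itô equation

$$
d\phi=-i\nu V_\phi\phi\,dt+\sum_\alpha r_\alpha\,d\beta_\alpha,\qquad r_\alpha=\sqrt{-i\kappa_\alpha/N}\,(B_\alpha-b_\alpha)\phi .\tag{2.8}
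$$

Its coefficients are globally Lipschitz in $\phi$. Since $\langle\phi,r_\alpha\rangle=0$, the norm has no noise term:

$$
\frac{d}{dt}\|\phi\|^2=\sum_\alpha\|r_\alpha\|^2\le\frac WN\|\phi\|^2 .
$$

Therefore $1\le\|\phi\|^2\le e^{\theta_j/N}<1.06$.

By Itô's formula, the drift of $\phi^{\otimes N}$ is $-i$ times the following operator applied to $\phi^{\otimes N}$:

$$
\nu\sum_iV_{\phi,i}+\frac1N\sum_{i<l}\sum_\alpha\kappa_\alpha(B_{\alpha,i}-b_\alpha)(B_{\alpha,l}-b_\alpha)=H_I+\frac{N-1}2\sum_\alpha\kappa_\alpha b_\alpha^2 .
$$

Let $\omega$ be the time integral of the last, real, term. Then $\mathbb E[e^{i\omega}\phi^{\otimes N}]$ solves the Schrödinger equation. Taking $f=\phi/\|\phi\|$ and $\xi=e^{i\omega}\|\phi\|^N$ at the end of the step proves the first two claims.

For the third, let $v$ solve $i\dot v=V_vv$ with initial value $u$. Put $\delta=\phi-v$ and $Z=N\|\delta\|^2$. The drift of $\delta$ is

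$$
-i\nu V_\phi\delta-i(\nu V_\phi-V_v)v .
$$

The first term does not change $\|\delta\|$. By Eq. (2.6), the second has norm at most $2W\|\delta\|+W/N$.

Using $2\|\delta\|\le Z+1/N$, the drift of $Z$ is at most

$$
4WZ+2W\|\delta\|+W\|\phi\|^2\le W(5Z+2).
$$

The quadratic variation of $Z$ grows at a rate at most $4N^2\|\delta\|^2\sum_\alpha\|r_\alpha\|^2\le5WZ$.

Let $s=\int_{t_{j-1}}^tW$ and $\ell=e^{-8s}\le1$. The drift of $\exp(\ell Z-2s)$, divided by its value, is at most

$$
W\left(-8\ell Z+5\ell Z+2\ell+\tfrac52\ell^2Z-2\right)\le0 .
$$

This process is therefore a supermartingale starting at 1. At the end of the step $\ell\ge e^{-4/5}>1/3$ and $D(f,v)\le\|\delta\|$, which gives the third claim.

The backward evolution has the same form, with $\kappa_\alpha\to-\kappa_\alpha$ and time reversed. ∎

### B. The effect of a one-body weight

We will insert operators $(e^{za})^{\otimes N}$ between the steps. The next lemma holds with no restriction on the size of $a$, which is what allows Eq. (2.4) to be an equality.

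**Lemma 2.** *Let $a$ be bounded and self-adjoint, and let $f$ be a unit vector. Let $|z|\le1$ and $\sigma=\operatorname{Re}z\ge0$. Put*

$$
f'=\frac{e^{za}f}{\|e^{za}f\|},\qquad v=\frac{e^af}{\|e^af\|},\qquad \epsilon=\|v-f\| .
$$

*Then*

$$
\ln\|e^{za}f\|\le\sigma\left(\langle v,av\rangle-\tfrac12\epsilon^2\right),\qquad D(f',v)\le4\epsilon .\tag{2.9}
$$

*Proof.* Both claims are unchanged when a constant is added to $a$, so we may assume $\|e^af\|=1$.

By concavity, $\|e^{za}f\|^2\le\langle f,e^{2a}f\rangle^\sigma=1$. The inequality $a\ge1-e^{-a}$ gives $\langle v,av\rangle\ge1-\langle v,f\rangle=\epsilon^2/2$. So in the first claim the left side is nonpositive and the right side is nonnegative.

Next, $|e^{zs}-1|\le3|e^s-1|$ for all real $s$. For $s\ge0$ this follows from the power series. For $s<0$ it follows from $|e^{zs}-1|\le\min(|s|,2)\le3(1-e^s)$.

The spectral theorem now gives $\|e^{za}f-f\|\le3\epsilon$. Hence $D(f',v)\le\|e^{za}f-v\|\le4\epsilon$. ∎

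### C. A classical bound on quantum expectation values

Given bounded self-adjoint one-body operators $a_0,\dots,a_J$, define

$$
\mathcal M=\sup_{v_0,\dots,v_J}\left[\sum_{j=0}^J\langle v_j,a_jv_j\rangle-\frac1{80}\sum_{j=1}^JD(v_j,\Phi_jv_{j-1})^2\right],\tag{2.10}
$$

where the $v_j$ are unit vectors. This is a purely classical optimization problem.

**Proposition 1.** *Every $N$-boson state satisfies*

$$
\sum_{j=0}^J\operatorname{Tr}a_j\gamma(t_j)\le\mathcal M+\frac{10\,\Theta}{\pi N}.\tag{2.11}
$$

*Proof.* On the $N$-boson space define

$$
X(z)=(e^{za_J})^{\otimes N}\,U_J\cdots(e^{za_1})^{\otimes N}\,U_1\,(e^{za_0})^{\otimes N}.
$$

We first show that, for $|z|\le1$ and $\sigma=\operatorname{Re}z\ge0$,

$$
\|X(z)\|\le R:=\exp\left(\sigma N\mathcal M+\tfrac52\Theta\right).\tag{2.12}
$$

*Step 1: the action of $X$ on a product state.* Start from $f_0=u$. Given $f_j$, define $f'_j$, $v_j$ and $\epsilon_j$ by Lemma 2 with $a=a_j$. Then draw $f_{j+1}$ from Lemma 1 applied to $f'_j$, using fresh noise. This gives

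$$
X(z)u^{\otimes N}=\mathbb E\big[\Xi\,(f'_J)^{\otimes N}\big],\qquad|\Xi|\le e^{\Theta/2}\prod_{j=0}^J\|e^{za_j}f_j\|^N .
$$

Let $\eta_j=D(f_j,\Phi_jf'_{j-1})$. Successive conditioning in Eq. (2.7) gives

$$
\mathbb E\exp\Big(\frac N3\sum_j\eta_j^2\Big)\le e^{2\Theta}.\tag{2.13}
$$

Put $D_j=D(v_j,\Phi_jv_{j-1})$. The triangle inequality, Lemma 2 and the stretching bound give

$$
D_j\le\epsilon_j+\eta_j+5\epsilon_{j-1}.
$$

Taking $\ell^2$ norms over $j$ and applying Cauchy–Schwarz, we get

$$
\sum_jD_j^2\le\left(6\|\epsilon\|_2+\tfrac54\|\eta\|_2\right)^2\le80\left(\tfrac12\|\epsilon\|_2^2+\tfrac13\|\eta\|_2^2\right),\tag{2.14}
$$

since $72+75/16<80$.

Equations (2.9), (2.10) and (2.14) imply, for every realization,

$$
\sum_j\ln\|e^{za_j}f_j\|\le\sigma\Big(\mathcal M+\frac1{80}\sum_jD_j^2-\frac12\|\epsilon\|_2^2\Big)\le\sigma\mathcal M+\frac13\|\eta\|_2^2 .
$$

Together with Eq. (2.13), this gives $\mathbb E|\Xi|\le R$.

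*Step 2: the adjoint.* For $X(z)^\dagger$, run the same construction backward from $f_J=u$, with $\bar z$ in place of $z$. Now $\eta_j=D(f_{j-1},\Phi_j^{-1}f'_j)$, and

$$
D_j\le4\epsilon_j+\tfrac54(\eta_j+\epsilon_{j-1}).
$$

Equation (2.14) still holds. So $X(z)^\dagger u^{\otimes N}$ is also an average of unit product states, with a weight of mean modulus at most $R$.

*Step 3: the operator norm.* Define $|\Psi|_*=\sup_{\|u\|=1}|\langle u^{\otimes N},\Psi\rangle|$. By Steps 1 and 2, neither $X^\dagger$ nor $X$ increases this norm by more than a factor $R$. Hence

$$
\langle u^{\otimes N},(X^\dagger X)^nu^{\otimes N}\rangle\le R^{2n}\qquad\text{for all }n .
$$

The spectral measure of $X^\dagger X$ in each vector $u^{\otimes N}$ is therefore supported in $[0,R^2]$. These vectors span a dense subspace of the bosonic space, which proves Eq. (2.12).

*Step 4: interpolation.* Let $\rho$ be the initial state, and put $F(z)=\operatorname{Tr}[\rho\,X(0)^\dagger X(z)]$. This function is entire, and

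$$
F(0)=1,\qquad F'(0)=N\sum_j\operatorname{Tr}a_j\gamma(t_j).
$$

On the imaginary axis $X$ is unitary, so $|F|\le1$ there. On the right half of the unit circle, $|F|\le R$.

Consider, on the right half of the unit disc,

$$
\tilde F(z)=F(z)\exp\Big(-zN\mathcal M-\frac{10\Theta}{\pi}\arctan z\Big).
$$

The real part of $\arctan z$ is bounded there. It equals $0$ on the diameter and $\pi/4$ on the arc. Thus $\tilde F$ is bounded and analytic, and $|\tilde F|\le1$ on the boundary away from $z=\pm i$.

The Phragmén–Lindelöf principle gives $|\tilde F|\le1$ throughout the half-disc. Since $\tilde F(0)=1$, we must have $\operatorname{Re}\tilde F'(0)\le0$. This is Eq. (2.11). ∎

### D. Existence of the ensemble

We now prove Theorem 1. Let $\mathcal S$ be the set of all tuples $(\gamma_0,\dots,\gamma_J,c)$ for which there are random unit vectors $v_j$ with

$$
\mathbb E|v_j\rangle\langle v_j|=\gamma_j,\qquad \frac1{80}\sum_j\mathbb E\,D(v_j,\Phi_jv_{j-1})^2\le c .
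$$

This set is convex, because ensembles can be mixed.

It is also closed, with the trace norm on the $\gamma_j$. To see this, take a convergent sequence in $\mathcal S$, and finite-rank projectors $\Pi_n$ increasing to the identity. Then

$$
\mathbb E\|(1-\Pi_n)v_j\|^2=\operatorname{Tr}(1-\Pi_n)\gamma_j\to0
$$

uniformly along the sequence. The laws of $(v_0,\dots,v_J)$ are therefore tight, and a subsequence converges weakly by Prokhorov's theorem. The functions $\langle v_j,av_j\rangle$ and $D(v_j,\Phi_jv_{j-1})^2$ are bounded and continuous, so both conditions pass to the limit.

Put $c_*=10\Theta/(\pi N)$, and suppose that $(\gamma(t_0),\dots,\gamma(t_J),c_*)\notin\mathcal S$. By the Hahn–Banach theorem there are bounded self-adjoint $a_j$ and a real $\lambda$ such that

$$
\sum_j\operatorname{Tr}a_j\gamma(t_j)-\lambda c_*>\sup_{\mathcal S}\Big[\sum_j\operatorname{Tr}a_j\gamma_j-\lambda c\Big].
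$$

We must have $\lambda\ge0$, because $c$ is unbounded above on $\mathcal S$. The value $\lambda=0$ is impossible, because $\operatorname{Tr}a\gamma\le\sup_v\langle v,av\rangle$.

After rescaling we may take $\lambda=1$. Deterministic sequences $v_j$ then show that the right side is at least $\mathcal M$, contradicting Proposition 1.

The tuple therefore belongs to $\mathcal S$. Since $800/\pi<255$, Theorem 1 follows. ∎

### E. How much do the kicks matter?

For $\Theta\ge1$ we can choose $J=\lceil10\Theta\rceil$. Cauchy–Schwarz then bounds the sum of all kicks:

$$
\sum_j\mathbb E\,D(u_j,\Phi_ju_{j-1})\le\sqrt{255J\Theta/N}\le53\,\Theta/\sqrt N .\tag{2.15}
$$

Suppose the classical flow between any two grid times stretches $D$ by at most a factor $\Lambda$. The exact classical solutions with initial data $u_0$ then reproduce every $\gamma(t_j)$ within $106\Lambda\Theta/\sqrt N$ in trace norm. So the kicks matter only to the extent that the classical dynamics amplifies them. Theorem 1 itself makes no stability assumption.

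Times between grid points can also be covered, by continuing each $u_j$ with Eq. (2.3). In the interaction picture, both $\gamma$ and $|u\rangle\langle u|$ change at a rate at most $2W$ in trace norm. The mismatch during step $j$ is therefore at most $4\theta_j$. Choosing $\theta_j\sim N^{-1/3}$ gives an error $O(N^{-1/3})$ at every $t\in[0,T]$, with kicks summing to $O(\Theta N^{-1/3})$.

## III. PARTICLES IN A PERIODIC BOX

### A. Several occupied states

Reference [3] considers number states with $N_i$ particles of momentum $p_i$ and zero total momentum. They all have uniform density and zero velocity, while

$$
\gamma(0)=\sum_i\frac{N_i}N\,|p_i\rangle\langle p_i| .
$$

Without self-interaction $\Theta=0$, and there are no kicks. One valid ensemble is the plane wave $p_i$ chosen with probability $N_i/N$. At first order in the point mass, it gives the occupation-weighted density contrast found in Ref. [3]. When $\gamma(0)$ has rank one, the ensemble reduces to a single field, which is the case of agreement found there.

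Theorem 1 extends this picture to the nonlinear, self-gravitating and expanding problem. Quantum states with the same initial density and velocity may require different ensembles, which in general no longer consist of plane waves. Apart from this freedom, the whole difference between the two treatments of the density is accounted for by the kicks in Eq. (2.5). This holds even when the occupation numbers are of order one.

### B. One occupied state

With self-interaction, kicks are needed even for a single occupied state. The cause is the familiar creation of particle pairs out of the condensate.

**Proposition 2.** *Let $V_{\rm ext}=0$, and let $w$ be static with $\hat w_k\ne0$ for some $k\neq0$. Put all particles in the constant mode. There is a $t_*>0$, independent of $N$, such that for $t_1\le t_*$ every ensemble satisfying Eq. (2.4) obeys*

$$
\mathbb E\,D(u_1,\Phi_1u_0)^2\ge\frac{\hat w_k^2\,t_1^2}{8N}.\tag{3.1}
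$$

*Proof.* Take the box to have unit volume, so that the initial wavefunction is $\Psi_0=1$. We may set $\hat w_0=0$, which changes only phases.

For $q\ne0$ define

$$
Y_q=\sum_{i\ne l}e^{iq\cdot(x_i-x_l)}=\Big|\sum_ie^{iq\cdot x_i}\Big|^2-N .
$$

Then $\|Y_q\|_2^2=N(N-1)$. The eighth-moment bound for sums of independent, bounded, centered variables gives $\|Y_q\|_4\le CN$. The interaction is $I=\frac1{2N}\sum_q\hat w_qY_q$, so $\|I\|_4\le CW$.

The normalized state $\Omega=Y_k/\|Y_k\|_2$ has two particles outside the condensate and kinetic energy $k^2/m$. It satisfies

$$
\langle\Omega,\Psi_0\rangle=0,\qquad\langle I\Omega,\Psi_0\rangle=\hat w_k\sqrt{1-1/N},\qquad\|I\Omega\|_2\le CW .
$$

We also have $\|\Psi_t-\Psi_0\|\le t\|H\Psi_0\|\le CWt$. For $t\le m/k^2$, Duhamel's formula gives

$$
|\langle\Omega,\Psi_t\rangle|=\Big|\int_0^te^{isk^2/m}\langle I\Omega,\Psi_s\rangle\,ds\Big|\ge\tfrac12|\hat w_k|t-CW^2t^2 .
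$$

For small $t$ this is at least $|\hat w_k|t/4$. The mean number of particles outside the condensate is then at least $\hat w_k^2t^2/8$.

Finally, Eq. (2.4) forces $u_0$ to be the constant mode up to a phase, and this mode is stationary under Eq. (2.3). So the left side of Eq. (3.1) equals the fraction of particles outside the condensate. ∎

If we reverse the sign of $H$ after each step, the state returns to $\Psi_0$ every two steps, and the cost in Eq. (3.1) is paid each time. Within the class of Hamiltonians covered by Theorem 1, the order $\Theta/N$ in Eq. (2.5) is therefore optimal in both $N$ and $\Theta$.

### C. Unsoftened gravity in three dimensions

Equation (2.5) depends only linearly on the inverse softening length. This lets us remove the softening while keeping times that are a power of $N$.

Use units in which $m$ and the side of the box equal 1. Let $\hat w_k=-g/|k|^2$ for $k\ne0$ and $\hat w_0=0$, which is the periodic Newton kernel. Let $V_{\rm ext}$ be static with $|V_{\rm ext}(x)|\le g'/|x-x_0|$, as for a point mass. Put $\mathcal K=\sum_i(1-\nabla_i^2)$.

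**Theorem 2.** *Let the normalized initial state satisfy $\|\mathcal K\Psi_0\|\le E_0N$. Let $1\le T\le N^{1/4}$ and $\varepsilon=(T^4/N)^{1/18}$. There is a random field $u(t)$ that solves the unsoftened Eq. (2.3), apart from jumps at finitely many times $t_j$, such that*

$$
\sup_{0\le t\le T}\big\|\gamma(t)-\mathbb E|u(t)\rangle\langle u(t)|\big\|_1\le C\varepsilon,\qquad\frac1T\sum_j\mathbb E\,D\big(u(t_j^+),u(t_j^-)\big)\le C\varepsilon .\tag{3.2}
$$

*The constant $C$ depends only on $g$, $g'$ and $E_0$.*

The proof is in Appendix A. The hypothesis holds for the number states of Sec. III A, with $E_0=1+\sum_iN_ip_i^2/N$. No condensation or stability is assumed. We do not expect the exponents to be optimal.

### D. An example with numerical values

We use the parameters of Ref. [3]: a one-dimensional box with $L=1$ pc, $m=10^{-20}$ eV and regulator $\mu=10^{-13}L$. We give the axions a total mass $M_\odot$, so that $N\approx1.1\times10^{86}$, and switch on their self-gravity

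$$
w=-\frac{GNm^2}{|x|+\mu},
$$

where $|x|$ is the periodic distance. The function $-w$ is convex and decreasing on $[0,L/2]$, so its Fourier coefficients are nonnegative. Hence

$$
W=GNm^2/\mu\approx2.3\times10^8\ {\rm Myr}^{-1}.
$$

For these parameters, the single-field description of Ref. [3] lasts about 27 years. An error bound of the form $e^{Wt}/N$ becomes useless within one year.

Now take $T=10$ Gyr, so that $\Theta\approx2.3\times10^{12}$. Theorem 1 gives an ensemble that reproduces the quantum density exactly about every four hours throughout this period. By Eq. (2.15), the expected sum of all its kicks is at most about $1.2\times10^{-29}$.

## IV. SUMMARY

The initial density and velocity of axions do not determine their quantum evolution, and one classical field cannot describe all quantum states. We have shown that an ensemble of weakly kicked classical fields can. With softened self-gravity it reproduces the density, current and mean occupation numbers exactly on a time grid of any length. The kicks are of order $N^{-1/2}$, and this order cannot be improved. For the unsoftened Newton kernel in three dimensions, an approximate version holds for times $T\ll N^{1/4}$.

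The ensemble is shown to exist, but we do not construct it. It depends on the state, the Hamiltonian and the time grid, and its kicks need not be independent noise. Our results therefore do not validate a particular simulation scheme. They also concern only one-body expectation values, so the power spectrum and higher correlations remain to be treated. Equation (2.11) can be used without knowing the ensemble: it bounds the density history of every quantum state by a classical optimization problem.

## APPENDIX A: PROOF OF THEOREM 2

Constants below depend only on $g$, $g'$ and $E_0$.

Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to 1 on the unit ball and vanishing outside the ball of radius 2. For $K\ge1$ put $\hat w^K_k=\chi(k/K)\hat w_k$ and $w^>=w-w^K$. Then

$$
W_K=\sum_k|\hat w^K_k|\le CK,\qquad\|w^>\|_2\le CK^{-1/2}.
$$

Let $\Psi^K_t$ be the evolution of $\Psi_0$ with the interaction $w^K$, and let $\gamma^K$ be its one-particle density matrix.

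**1. Kinetic energy.** By Poisson summation, $w^K$ is the convolution of $w$ with a kernel whose $L^1$ norm is bounded uniformly in $K$. Hardy's inequality therefore bounds each of $\|w(x_1-x_2)\Psi\|$, $\|w^K(x_1-x_2)\Psi\|$ and $\|V_{\rm ext}(x_1)\Psi\|$ by $C\|(1-\nabla_1^2)^{1/2}\Psi\|$.

For a normalized symmetric $\Psi$, the potential part of either Hamiltonian applied to $\Psi$ thus has norm at most $C\sqrt{N\|\mathcal K\Psi\|}$. Each evolution conserves the norm of its own Hamiltonian applied to the state. It follows that

$$
\|\mathcal K\Psi_t\|+\|\mathcal K\Psi^K_t\|\le CN\qquad\text{for all }t .
$$

Let $S=(1-\nabla_1^2)^{1/2}(1-\nabla_2^2)^{1/2}$. By symmetry, $N(N-1)\|S\Psi\|^2\le\|\mathcal K\Psi\|^2$. Hence $\|S\Psi_t\|$ and $\|S\Psi^K_t\|$ are bounded by $C$.

**2. The short-range part.** We claim that

$$
\|S^{-1}w^>(x_1-x_2)S^{-1}\|\le CK^{-5/2}.\tag{A1}
$$

Fix the total momentum $P$ of the pair, and define

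$$
s(p)=\frac1{(1+p^2)(1+|P-p|^2)},\qquad\Sigma(r)=\sum_{|p-P/2|\ge r}s(p).
$$

By the symmetry $p\leftrightarrow P-p$, we may restrict the sum to $|p|\le|P-p|$ at the cost of a factor 2. On that set $|P-p|\ge\max(r,|p|)$. Summing separately over $|p|\le r$ and $|p|>r$ gives $\Sigma(r)\le C/(1+r)$, uniformly in $P$.

The coefficient $\hat w^>_{p-p'}$ vanishes unless $|p-p'|\ge K$. In that case $p$ or $p'$ lies at distance at least $K/2$ from $P/2$. The squared Hilbert–Schmidt norm at fixed $P$ is therefore

$$
\sum_{p,p'}|\hat w^>_{p-p'}|^2s(p)s(p')\le CK^{-4}\,\Sigma(0)\,\Sigma(K/2)\le CK^{-5}.
$$

The operator conserves $P$, so Eq. (A1) follows.

Using Step 1 and the symmetry of both states,

$$
\frac d{dt}\|\Psi_t-\Psi_t^K\|^2\le N\,|\langle\Psi^K_t,w^>(x_1-x_2)\Psi_t\rangle|\le CNK^{-5/2}.
$$

For $t\le T$ this gives

$$
\|\gamma(t)-\gamma^K(t)\|_1\le C\sqrt{NT}\,K^{-5/4}.\tag{A2}
$$

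**3. The ensemble.** Apply Theorem 1 to the interaction $w^K$, with equal steps of length $\tau$ comparable to $1/K$ and $W_K\tau\le1/10$. The expected kicks sum to at most $CKT/\sqrt N$. By Eq. (2.4) and Step 1,

$$
\mathbb E\|u_j\|_{H^1}^2=\operatorname{Tr}(1-\nabla^2)\gamma^K(t_j)\le C .
$$

On $[t_j,t_{j+1})$, let $u(t)$ solve the unsoftened equation with initial value $u_j$. By Hardy's inequality the nonlinearity is locally Lipschitz in $H^1$, so the standard theory [19] gives a unique solution with conserved energy. The potential energy is $O(\|u\|_{H^1})$. Thus the solution is global and $\|u(t)\|_{H^1}\le C\|u_j\|_{H^1}$.

Let $v(t)$ be the softened solution with the same initial value. Equation (2.6) and the Sobolev inequality give

$$
\frac d{dt}\|u-v\|\le2W_K\|u-v\|+\|w^>\|_2\|u\|_4^2\le2W_K\|u-v\|+CK^{-1/2}\|u_j\|_{H^1}^2 .
$$

Replacing the softened flow by the unsoftened one therefore adds at most $C\tau K^{-1/2}$ to each expected jump. Altogether,

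$$
\frac1T\sum_j\mathbb E\,D\big(u(t_j^+),u(t_j^-)\big)\le C\left(\frac K{\sqrt N}+K^{-1/2}\right).\tag{A3}
$$

**4. Intermediate times.** In the interaction picture of $h$, the matrix $\gamma$ changes in trace norm at a rate at most $2\|w(x_1-x_2)\Psi_t\|\le C$. The projector $|u\rangle\langle u|$ changes at a rate at most $2\|w*|u|^2\|_\infty\le C\|u\|_{H^1}$. The mismatch at any time is therefore at most the right side of Eq. (A2) plus $C/K$.

Finally, choose $K=(N^2T)^{2/9}$. Then

$$
\frac K{\sqrt N}=\sqrt{NT}\,K^{-5/4}=\varepsilon,\qquad K^{-1}\le K^{-1/2}\le\varepsilon ,
$$

which proves Eq. (3.2). ∎
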